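\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{MainResult}{Main Result}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{mechanism}{Mechanism}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hR}{\widehat{R}}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\clip}{clip}

\title{A Matching Mechanism for Arbitrary Overlapping Ownership}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to calibrate the noisy review scores of $n$ items using rankings reported by their owners, when an item may have several owners. Guo, Su, Wu and Xu partition the items into commonly owned blocks and show that truth-telling is a Nash equilibrium for convex utilities. They leave open whether truthful mechanisms outside their class can do better.

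We determine exactly which ownership structures allow truthful calibration with vanishing worst-case error. Let $\alpha$ be the largest number of items no two of which share an owner. We give a mechanism under which truth-telling is a dominant strategy for all non-decreasing utilities, convex or not. Its mean squared error, for bounded scores and Gaussian noise, is $O((\alpha/n)^{1/10})$. Even with honest owners the error is $\Omega(\alpha/n)$, so $\alpha=o(n)$ is necessary and sufficient. Partition-based mechanisms can have constant error when $\alpha=1$. We also prove two lower bounds: dropping convexity forces a polynomially slower rate, and under some priors no truthful mechanism has vanishing error although honest rankings would give it.
\end{abstract}

\section{Introduction}

Review scores at large machine learning conferences are noisy, and authors often know which of their own submissions are the stronger ones. The Isotonic Mechanism of Su~\cite{su21,su26} uses this knowledge. It asks an owner to rank her items and projects their review scores onto the reported order. If the noise is exchangeable and her utility is convex in each score, she does best by reporting the true ranking.

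Most papers have several authors, and averaging the authors' projections destroys truthfulness. Guo, Su, Wu and Xu~\cite{gswx} repair this by partitioning the items into blocks that each have a common owner. Truth-telling is then a Nash equilibrium, again for convex utilities (their Theorem~1 and Corollary~1). All comparisons across blocks are lost. Their Theorem~2 shows that this loss is unavoidable among weighted averages of isotonic regressions, and they leave other mechanisms open. This leads to our question:
\begin{quote}
\emph{For which ownership structures can a truthful mechanism, of any form, drive the estimation error to zero?}
\end{quote}

The answer depends on one number. Let $\alpha$ be the size of a largest set of items no two of which share an owner.

\begin{MainResult}
For every ownership structure there is a mechanism under which truth-telling is a dominant strategy for all non-decreasing utilities, and whose mean squared error is $O((\alpha/n)^{1/10})$.
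\end{MainResult}

This is Theorem~\ref{thm:main}. It strengthens the guarantee of~\cite{gswx} in three ways: convexity is removed, Nash equilibrium becomes dominance, and accuracy no longer needs large commonly owned blocks.

Convexity excludes, for instance, an author who maximizes her number of accepted papers. It has previously been removed for other tasks. Zhang, Schoenebeck and Su~\cite{zss} make acceptance decisions by sequential review, and Wen et al.~\cite{wen} treat authors who care only about their highest score. Both handle coauthors by partitioning the papers. Yan, Su and Fan~\cite{yan} extend the noise model to exponential families and keep convexity.

\begin{MainResult}
Truthful calibration with vanishing error is possible if and only if $\alpha/n\to0$. The same condition is necessary when all owners are honest.
\end{MainResult}

This is Corollary~\ref{cor:threshold}. Partition-based mechanisms need the stronger condition that $o(n)$ owners cover all the items, so partitioning into commonly owned blocks is not necessary for truthfulness. The main new ingredient is a scoring rule built from bipartite matchings. An owner's report can move the scores of other people's items, but it can only permute the scores of her own. This requirement is a relative of pairwise non-manipulability for tournament rules~\cite{ak}. The rule draws on marginal contributions in assignment markets~\cite{leonard}, matchings of violated pairs in monotonicity testing~\cite{fischer}, and the threshold-by-threshold view of isotonic regression~\cite{hq}.

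One might hope that truthfulness costs nothing at all. Two natural forms of this hope are false.

\begin{MainResult}
For a single owner, truthfulness for all non-decreasing utilities forces error $\Omega(n^{-2/5})$, whereas an honest ranking gives $O(n^{-2/3})$. There are also ownership structures and a prior under which honest rankings give vanishing Bayes risk and truthful mechanisms do not, even for linear utilities.
\end{MainResult}

This is Theorem~\ref{thm:lower}. Our characterization is exact, but we do not determine the best exponent in Main Result~1. It lies between $1/10$ and $2/5$.

\section{Problem Formulation}

We use the model of~\cite{gswx}. Owner $j$ holds a set $\cI^j\subseteq[n]$, and every item has an owner. Item $i$ has true score $R_i$ and review score $y_i=R_i+z_i$. Before $y$ is realized, each owner reports a ranking of her items. A \emph{mechanism} maps the reports and $y$ to adjusted scores $\hR\in\RR^n$, possibly using independent coins. A ranking is \emph{true} if it lists the items in non-increasing order of $R$, with ties broken arbitrarily.

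\begin{assumption}[Informed Owners]\label{as:inf}
Each owner knows a true ranking of her items.
\end{assumption}

\begin{assumption}[Exchangeable Noise]\label{as:noise}
The law of $z$ is invariant under permutations of the coordinates.
\end{assumption}

\begin{assumption}[Monotone Utility]\label{as:util}
Owner $j$ maximizes $\E\sum_{i\in\cI^j}U^j(\hR_i)$ for some non-decreasing function $U^j:\RR\to\RR$.
\end{assumption}

These are the assumptions of~\cite{gswx} with convexity deleted. A mechanism is \emph{dominant-strategy truthful} if, for every $R\in\RR^n$ and all noise laws and utilities as above, every true ranking is a best response to any reports of the other owners. It is \emph{impartial} if, whenever $y$, the coins and the other reports are fixed, the multiset $\{\hR_i:i\in\cI^j\}$ does not depend on the report of $j$. Under an impartial mechanism no lie is profitable, whatever the noise law and the functions $U^j$.

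We measure accuracy in the usual Gaussian benchmark, with $\sigma>0$ fixed and known:
\[
\Err=\sup\ \frac1n\,\E\|\hR-R\|^2,\qquad z\sim\mathcal N(0,\sigma^2I_n).
\]
The supremum is over $R\in[0,1]^n$ and all profiles of true rankings. The letters $c,C$ denote positive constants that depend only on $\sigma$. We write $\clip$ for the projection onto $[0,1]$, and $\Gamma=\sigma^{-2}+40$.

The \emph{co-ownership graph} $G$ joins two items if they share an owner, so $\alpha$ is its independence number. Let $\rho$ be the least number of owners who together hold all items. Clearly $\alpha\le\rho$.

Call a mechanism \emph{partition-based} if it has the following form. Independently of the data, it draws a partition into blocks, each contained in some $\cI^j$. It then scores each block using only the review scores and comparisons inside that block. The mechanism of~\cite{gswx} has this form, with its uncalibrated items counted as singleton blocks. Standard estimates give the following benchmarks; see Appendix~\ref{app:bench}.

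\begin{proposition}[Benchmarks]\label{prop:bench}
For every ownership structure:
\begin{enumerate}
\item Every mechanism has $\Err\ge\alpha/(\Gamma n)$. If incentives are ignored, $\Err\le C(\alpha/n)^{2/3}$ is attainable.
\item Every partition-based mechanism has $\Err\ge\rho/(\Gamma n)$. Isotonic regression on the best partition has $\Err\le C(\rho/n)^{2/3}$.
\end{enumerate}
\end{proposition}

\section{A Mechanism for Completely Overlapping Ownership}

\subsection{Truthfulness without Convexity}

We first treat a block held entirely by one owner, its \emph{leader}. If several owners hold the whole block, any one of them is designated in advance. Let
\[
\cQ_h=\{q\in\RR^h:1\ge q_1\ge\dots\ge q_h\ge0\}.
\]
The idea is to give each rank the highest score that the data support, after a penalty for lack of fit. A lie should make every candidate in $\cQ_h$ fit worse.

\begin{mechanism}[Block Rule]\label{mech:block}
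Given a block of $2h$ items, put $\lambda=h^{-2/3}$.
\begin{enumerate}
\item Split the block uniformly at random into halves $S$ and $S'$ of size $h$.
\item Let $x\in\RR^h$ list the review scores of $S$ in the leader's reported order. Let $\tau=\sum_{i\in S'}(y_i^2-\sigma^2)$.
\item Give the item ranked $k$th in $S$ the score $\clip(m_k)$, where
\[
m_k=\max_{q\in\cQ_h}\Big\{q_k-\lambda\big(\tau-2\langle x,q\rangle+\|q\|^2\big)\Big\}.
\]
\item Score $S'$ in the same way, with the two halves exchanged.
\end{enumerate}
\end{mechanism}

The penalty estimates the squared distance from $q$ to the true scores. Its constant term $\tau$ comes from the other half, so the report enters only through the linear term.

\begin{theorem}\label{thm:block}
Under Assumptions~\ref{as:inf}--\ref{as:util}, a true ranking maximizes the leader's expected utility from the block in Mechanism~\ref{mech:block}. In the Gaussian benchmark, the mean squared error per item is at most $Ch^{-1/3}$.
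\end{theorem}

The proof is in Appendix~\ref{app:block}.

\subsection{Inaccuracy Beyond Completely Overlapping Ownership}

Blocks alone cannot reach the first benchmark of Proposition~\ref{prop:bench}.

\begin{example}\label{ex:pairs}
Take a graph on the items and create one owner for each edge. Then $\rho\ge n/2$, so every partition-based mechanism has $\Err\ge1/(2\Gamma)$. For the complete graph, however, $\alpha=1$ and the owners jointly know the whole order. The gap also occurs in sparse structures, since there are $d$-regular graphs of arbitrarily large girth with $\alpha/n=O((\log d)/d)$~\cite{bollobas}. In such a graph no report can be checked against another owner or along a short cycle.
\end{example}

\section{Restoring Accuracy via Matching}

\subsection{An Impartial Rule for Small Owners}

Let $V$ be a set of items with $|\cI^j\cap V|\le s$ for every $j$. For each edge of $G$ inside $V$, fix in advance one owner of both endpoints, its \emph{judge}. Orient the edge as $u\to v$ if its judge ranks $u$ above $v$.

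We write $\nu(H)$ for the size of a maximum matching in a graph $H$. A vertex $v$ of $H$ is \emph{essential} if $\nu(H-v)=\nu(H)-1$.

\begin{mechanism}[Matching Rule]\label{mech:match}
Given $\eta\in(0,1/2]$, put $K=\lceil s/\eta^2\rceil$.
\begin{enumerate}
\item Give each item of $V$ a uniform color in $[K]$, make it a \emph{seller} or a \emph{buyer} with equal probability, and make it a \emph{probe} with probability $\eta$. All these choices are independent.
\item A probe $v$ has \emph{reserve} $a_v=\clip(y_v)$. Other sellers have reserve $0$, and other buyers have reserve $1$.
\item Call an arc $u\to v$ \emph{clean} if $u$ and $v$ have the same color and their judge has no other item of that color. Let $H$ be the bipartite graph of clean arcs that go from a seller to a buyer.
\item For $t\in(0,1)$, let $S_t$ be the set of sellers with $a_v\le t$, and $B_t$ the set of buyers with $a_v>t$. These items are \emph{active}, and $H_t$ is the subgraph of $H$ they induce.
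\item A seller is \emph{low at $t$} if it is active and not essential in $H_t$. A buyer is \emph{low at $t$} if it is inactive or essential in $H_t$.
\item Output $\hR_v=\int_0^1\mathbf 1\{v\text{ is not low at }t\}\,dt$.
\end{enumerate}
\end{mechanism}

An arc of $H_t$ is a comparison that contradicts the reserves at level $t$. The rule responds by lifting essential sellers above $t$ and lowering essential buyers below it. For example, if $H$ is a single arc $u\to v$ with $a_u<a_v$, the two items exchange their reserves. If the judge reverses her report, they keep them. She receives the same two scores either way, and this remains true when the arc lies in a larger graph.

\begin{theorem}\label{thm:match}
Mechanism~\ref{mech:match} is impartial on $V$. In the Gaussian benchmark,
\[
\frac1n\,\E\sum_{v\in V}(\hR_v-R_v)^2\le C\Big(\eta+\frac{s\alpha}{n\eta^6}\Big).
\]
In particular, if every owner has at most $s$ items, some impartial mechanism has $\Err\le C(s\alpha/n)^{1/7}$.
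\end{theorem}

The proof is in Appendix~\ref{app:match}. Impartiality comes from a cancellation between the marginal contributions of the two ends of an arc. Accuracy comes from the probes. Among items with $R_v>t$ they make active buyers slightly more common than active sellers, and among items with $R_v<t$ they do the opposite. When $\alpha$ is small, the graph is connected well enough that the scarcer side is almost entirely essential and the other side almost entirely inessential.

\subsection{Arbitrary Ownership}

We now apply the block rule to large owners and the matching rule to what remains.

\begin{mechanism}[Matching Mechanism]\label{mech:full}
Given $\eta\in(0,1/2]$, put $h=\lceil\eta^{-3}\rceil$.
\begin{enumerate}
\item While some owner has at least $2h$ unassigned items, make $2h$ of them a block with that owner as leader. These choices use only the ownership sets. Score each block by Mechanism~\ref{mech:block}.
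\item Score the set $V$ of remaining items by Mechanism~\ref{mech:match} with $s=2h$.
\item With probability $\eta$, replace the output as follows. Choose uniformly an owner with at least two items, and then a pair of her items. If she ranks $u$ above $v$ in this pair, give both the score $1/(1+e^{y_v-y_u})$. Give all other items $0$. (Skip this step if there is no such owner.)
\end{enumerate}
\end{mechanism}

The last step serves only to make the incentives strict. Given $\eta$, the mechanism needs polynomially many convex quadratic programs and bipartite matchings.

\begin{theorem}[Main Theorem]\label{thm:main}
For every ownership structure, Mechanism~\ref{mech:full} has the following properties.
\begin{enumerate}
\item It is dominant-strategy truthful. If $U^j$ is strictly increasing, every untrue ranking is strictly worse for owner $j$ than a true one, whatever the others report.
\item It has $\Err\le C\big(\eta+\alpha/(n\eta^9)\big)$. For $\eta=\min\{1/2,(\alpha/n)^{1/10}\}$ this gives
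\[
\Err\le C(\alpha/n)^{1/10}.
\]
\end{enumerate}
\end{theorem}

So for strictly increasing utilities, all equilibria are truthful. If one gives up strictness and the polynomial rate, the incentive guarantee needs neither exchangeability nor monotonicity.

\begin{proposition}\label{prop:impartial}
There is a function $\omega$, depending only on $\sigma$, with $\omega(x)\to0$ as $x\to0$, such that every ownership structure admits an impartial mechanism with $\Err\le\omega(\alpha/n)$.
\end{proposition}

Here each leader assigns a fixed list of values by rank, as in aligned delegation~\cite{frankel}, and the list is estimated by uncoupled isotonic regression~\cite{rw}. Both results are proved in Appendix~\ref{app:main}. Together with Proposition~\ref{prop:bench}, they answer our question.

\begin{corollary}[Characterization]\label{cor:threshold}
For any sequence of ownership structures, the following are equivalent:
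\begin{enumerate}
\item $\alpha/n\to0$;
\item some mechanisms, truthful or not, have $\Err\to0$;
\item some dominant-strategy truthful mechanisms have $\Err\to0$;
\item some impartial mechanisms have $\Err\to0$.
\end{enumerate}
Partition-based mechanisms can have $\Err\to0$ if and only if $\rho/n\to0$.
\end{corollary}

\subsection{The Price of Truthfulness}

Corollary~\ref{cor:threshold} cannot be upgraded to equality of rates, or to a comparison under each prior. The following bounds allow randomized mechanisms of any form. They require truthfulness only for Gaussian noise and $R\in[0,1]^n$. Let $\psi(x)=30x^2(1-x)^2$, a probability density on $[0,1]$.

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}
\item Let a single owner hold $n=M^5$ items, with $M$ an integer. Every mechanism that is truthful for all non-decreasing utilities has $\Err\ge cn^{-2/5}$.
\item Split the items into sets $A$ and $B$ with $|A|=2|B|$, and create one owner for each pair $\{a,b\}$ with $a\in A$, $b\in B$. Draw the $R_i$ independently from $\psi$. Given the true rankings, some estimator has $\frac1n\E\|\hR-R\|^2\to0$. In contrast, consider any mechanism whose scores are integrable for all reports and all $R\in\RR^n$. If truth-telling is a Nash equilibrium at each $R\in[0,1]^n$ for $U^j(x)=x$, then $\frac1n\E\|\hR-R\|^2\ge1/(9\Gamma)$.
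\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Part~2 applies under the original assumptions of~\cite{gswx}. It starts from an owner's indifference at ties, an observation also central to the theory of ex post implementation~\cite{jehiel}.

\section{Conclusion and Additional Discussion}

Strategic owners permit vanishing worst-case error on exactly the same ownership structures as honest owners do. We close with the scope of this result.

\medskip\noindent\textbf{Conflicting Perceptions.}
Theorem~\ref{thm:main} holds whatever the others report, so coauthors need not agree. An owner who believes that $y$ equals her own perceived scores plus exchangeable noise does best by ranking according to those scores. The averaging rule of~\cite{gswx} lacks this property, as shown there.

\medskip\noindent\textbf{When Partitions Suffice.}
Suppose each item has at most $\Delta$ owners. The owners of a maximal independent set of items cover all items, so $\rho\le\Delta\alpha$. For bounded $\Delta$ and convex utilities, the mechanism of~\cite{gswx} therefore has vanishing error whenever any mechanism does.

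\medskip\noindent\textbf{Rates.}
For a single owner with monotone utility, the optimal exponent lies between $1/3$ and $2/5$ by Theorems~\ref{thm:block} and~\ref{thm:lower}. For convex utilities, it remains open whether the honest rate $(\alpha/n)^{2/3}$ can be attained truthfully on every structure.

\medskip\noindent\textbf{Practical Use.}
Our accuracy bounds are informative only when $\alpha/n$ is very small. They use the score range, $\sigma$, and an upper bound on $\alpha/n$ to set $\eta$. Truthfulness does not depend on these inputs being correct. Unlike isotonic regression, our rules can be less accurate than the raw scores on small instances.

\appendix

\section{Proof of Proposition~\ref{prop:bench}}\label{app:bench}

We use three known results.
\begin{itemize}
\item \emph{Van Trees inequality}~\cite{gl}. If $\theta$ has density $\psi$, any estimator of $\theta$ from $b$ independent $\mathcal N(\theta,\sigma^2)$ observations has Bayes squared error at least $1/(b\sigma^{-2}+40)$. Here $40=\int(\psi')^2/\psi$.
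\item \emph{Gallai--Milgram theorem}~\cite{gm}. The vertices of a directed graph with independence number $a$ can be partitioned into at most $a$ directed paths. Single vertices count as paths.
\item \emph{Isotonic risk}~\cite{zhang}. For a mean vector in $\cQ_b$ and noise $\mathcal N(0,\sigma^2I_b)$, isotonic regression has total squared risk at most $Cb^{1/3}$.
\end{itemize}

For the first lower bound, draw $R_i$ independently from $\psi$ on an independent set of size $\alpha$, and put $R_i=0$ elsewhere. Each owner has at most one item in this set. She ranks it first and her other items by index. These true rankings carry no information, so each of the $\alpha$ items has Bayes error at least $1/\Gamma$.

For the second lower bound, put $R_i=\theta$ for all $i$, with $\theta\sim\psi$, and let everyone rank by index. A block of size $b$ has total Bayes error at least $b/(b\sigma^{-2}+40)\ge1/\Gamma$. There are at least $\rho$ blocks.

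For the upper bounds, orient each edge of $G$ by the true ranking of one of its owners. Partition the items into at most $\alpha$ directed paths and run isotonic regression along each. By concavity the total risk is at most $C\alpha^{2/3}n^{1/3}$. The same calculation applies to a partition into $\rho$ commonly owned blocks. \qed

\section{Proof of Theorem~\ref{thm:block}}\label{app:block}

By symmetry and additivity it suffices to consider the half $S$.

\medskip\noindent\textbf{Truthfulness.}
We couple the noise by reported position, as in~\cite{su21}. Fix the split. Let $r$ and $\zeta$ list the true scores and the noise of $S$ in the reported order, so $x=r+\zeta$. By exchangeability, the joint law of $\zeta$ and $(z_i)_{i\in S'}$ does not depend on the report. Hence neither does the law of $(\zeta,\tau)$.

By the rearrangement inequality, a true ranking maximizes $\langle r,q\rangle$ for all $q\in\cQ_h$ at once. For fixed $(\zeta,\tau)$ it therefore maximizes every $m_k$, and so also $\sum_kU(\clip(m_k))$ for any non-decreasing $U$. Now take expectations.

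\medskip\noindent\textbf{Accuracy.}
Let the ranking be true, so $r\in\cQ_h$. Define
\[
D=\big|\tau-\|r\|^2\big|+2\max_{k\le h}|\zeta_1+\dots+\zeta_k|.
\]
Every $q\in\cQ_h$ is a convex combination of the zero vector and the vectors $(1,\dots,1,0,\dots,0)$. Thus
\begin{equation}\label{eq:penalty}
\big|(\tau-2\langle x,q\rangle+\|q\|^2)-\|q-r\|^2\big|\le D\qquad(q\in\cQ_h).
\end{equation}
Put $\varepsilon_i=1$ on $S'$ and $\varepsilon_i=-1$ on $S$. Then
\[
\tau-\|r\|^2=\sum_{i\in S\cup S'}\varepsilon_iR_i^2+2\sum_{i\in S'}R_iz_i+\sum_{i\in S'}(z_i^2-\sigma^2).
\]
Since $\E\varepsilon_i\varepsilon_{i'}<0$ for $i\ne i'$, the first term has second moment at most $2h$. The other two have second moments at most $4\sigma^2h$ and $2\sigma^4h$. With Doob's maximal inequality for the partial sums of $\zeta$, we get $\E D^2\le Ch$.

Let $v_k$ maximize over $[0,1]$ the concave function
\[
\phi_k(v)=v-\lambda\sum_{l\le k}(v-r_l)_+^2 .
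\]
We have $v_k\ge r_k$, because $\phi_k(v)=v$ on $[0,r_k]$. For $q\in\cQ_h$ we have $q_l\ge q_k$ when $l\le k$, so
\[
q_k-\lambda\|q-r\|^2\le\phi_k(q_k)\le\phi_k(v_k)\le v_k .
\]
Using~\eqref{eq:penalty}, and the candidate $q=r$ for the lower bound, we obtain
\begin{equation}\label{eq:sandwich}
r_k-\lambda D\le m_k\le v_k+\lambda D.
\end{equation}

Fix $t\in(0,1)$, and let $k^*$ be the largest index with $v_{k^*}>t$, if there is one. Concavity gives $\phi_{k^*}'(t)\ge0$. Therefore
\[
\sum_{k:\,v_k>t}(t-r_k)_+\le\sum_{l\le k^*}(t-r_l)_+\le\frac1{2\lambda}.
\]
If there is no such index, the left side is zero. Integrating over $t$ gives $\sum_k(v_k-r_k)^2\le1/\lambda$. By~\eqref{eq:sandwich},
\[
\E\sum_k(m_k-r_k)^2\le\frac2\lambda+2h\lambda^2\,\E D^2\le Ch^{2/3}.
\]
Clipping does not increase the error. \qed

\section{Proof of Theorem~\ref{thm:match}}\label{app:match}

Call $Z\subseteq V$ \emph{closed} if, for every arc $u\to v$ of $H$, $u\in Z$ implies $v\in Z$. Unions and intersections of closed sets are closed. For any $Z\subseteq V$ put
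\[
g_t(Z)=|Z\cap S_t|-|Z\cap B_t|.
\]
A set is \emph{$t$-optimal} if it is closed and maximizes $g_t$ among closed sets.

\begin{lemma}\label{lem:low}
For any reports, some $t$-optimal set contains all items that are low at $t$. An item that is low at $t$ is low at every $t'\in(t,1)$.
\end{lemma}

\begin{proof}
A closed set $Z$ gives the vertex cover $(S_t\setminus Z)\cup(B_t\cap Z)$ of $H_t$, of size $|S_t|-g_t(Z)$. Every vertex cover arises in this way: take for $Z$ the active sellers outside the cover, the buyers in it, and all inactive buyers. So the minimum covers are exactly those given by $t$-optimal sets.

By K\"onig's theorem, applied to $H_t$ and $H_t-v$, a vertex $v$ is essential if and only if it lies in some minimum cover. Moreover, a set stays $t$-optimal if we remove an inactive seller or add an inactive buyer. Hence a seller is low at $t$ exactly when it lies in \emph{every} $t$-optimal set, and a buyer is low at $t$ exactly when it lies in \emph{some} $t$-optimal set.

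We finish with the standard lattice argument~\cite{topkis}. Let $t\le t'$, let $Z$ be $t$-optimal and let $Z'$ be $t'$-optimal. The contribution of each item to $g_t$ is non-decreasing in $t$, so
\[
0\ge g_{t'}(Z\cup Z')-g_{t'}(Z')=g_{t'}(Z\setminus Z')\ge g_t(Z\setminus Z')=g_t(Z)-g_t(Z\cap Z')\ge0.
\]
Thus $Z\cup Z'$ is $t'$-optimal and $Z\cap Z'$ is $t$-optimal. Taking $t'=t$ shows that the union of all $t$-optimal sets is $t$-optimal, which gives the first claim. A buyer that is low at $t$ lies in some $Z$, hence in $Z\cup Z'$. A seller that is low at $t$ lies in $Z\cap Z'$ for every $Z'$. Both are therefore low at $t'$.
\end{proof}

In particular, $v$ is low at every $t>\hR_v$ and at no $t<\hR_v$.

\begin{lemma}\label{lem:paths}
For every integer $k\ge1$, the oriented graph $G[V]$ contains a family of at most $k^2\alpha$ arc-disjoint directed paths such that every vertex lies on exactly $k$ of them. Single-vertex paths may be repeated.
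\end{lemma}

\begin{proof}
Apply the Gallai--Milgram theorem $k$ times, each time deleting the arcs just used. Before round $i$, the deleted edges form a graph of maximum degree at most $2i-2$, which is $(2i-1)$-colorable. An independent set of the remaining graph thus splits into $2i-1$ independent sets of $G$. So round $i$ needs at most $(2i-1)\alpha$ paths. Summing over $i\le k$ gives $k^2\alpha$.
\end{proof}

\subsection{Impartiality}

Fix $y$, the coins, and all reports except that of owner $j$. Arcs of $H$ join items of equal color, so we may treat each color separately. The report of $j$ affects a color only if she has exactly two items of that color, a seller $u$ and a buyer $v$, and is their judge. It then decides only whether the arc $u\to v$ is present.

If $u$ or $v$ is inactive at $t$, then $H_t$ does not depend on this arc. If both are active, the number of low items among $u,v$ is
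\[
\big[1-\nu(H_t)+\nu(H_t-u)\big]+\big[\nu(H_t)-\nu(H_t-v)\big]=1+\nu(H_t-u)-\nu(H_t-v).
\]
Neither graph on the right contains the arc. So for every $t$, the number of low items among $u,v$ does not depend on the report of $j$. By Lemma~\ref{lem:low}, these numbers determine the multiset $\{\hR_u,\hR_v\}$.

\subsection{Accuracy}

Fix $R\in[0,1]^n$ and true rankings. Then $u\to v$ implies $R_u\ge R_v$, and the orientation does not depend on $y$ or the coins. Put $k=\lceil K/\eta^3\rceil$ and $\beta=K/k\le\eta^3$.

Let $F$ be the set of arcs on the paths of Lemma~\ref{lem:paths}, and let $d^+,d^-$ be out-degree and in-degree in $F$. Then
\[
d^+(v),\,d^-(v)\le k,\qquad\sum_{v\in V}\big(k-d^+(v)\big)\le k^2\alpha .
\]
Fix $t\in(0,1)$ and let $T=\{v\in V:R_v>t\}$. Each path leaves $T$ at most once, so at most $k^2\alpha$ arcs of $F$ leave $T$.

\medskip\noindent\textbf{Step 1: the effect of the probes.}
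Let
\[
p_v=\Pr[v\in S_t]=\tfrac12\big(1-\eta\Pr[y_v>t]\big),\qquad
\bar p_v=\Pr[v\in B_t]=\tfrac12\big(1-\eta\Pr[y_v\le t]\big),
\]
and $p_*=\frac12(1-\frac\eta2)$. All of these lie in $[1/4,1/2]$. Let $c_0$ be the $\mathcal N(0,\sigma^2)$ density at $1$, and for $v\in T$ put $\gamma_v=c_0\eta(R_v-t)$. Since $\Pr[y_v>t]\ge\frac12+c_0(R_v-t)$, we have $p_v\le p_*-\gamma_v/2$ and $\bar p_v\ge p_*+\gamma_v/2$. Consequently
\begin{equation}\label{eq:bias}
\frac1{p_v}\ge\frac1{p_*}+2\gamma_v,\qquad\frac1{\bar p_v}\le\frac1{p_*}-2\gamma_v\qquad(v\in T).
\end{equation}

\noindent\textbf{Step 2: weights on the arcs.}
Give each arc $u\to v$ of $F$ the weight
\[
w_{uv}=\frac{\beta}{p_u\bar p_v}\,\mathbf 1\{u\in S_t,\ v\in B_t,\ u\text{ and }v\text{ have the same color}\}.
\]
Then $0\le w_{uv}\le16\beta$ and $\E w_{uv}=1/k$. Let $L_v$ be the total weight of the arcs at $v$.

Condition on $y_v$ and the coins of $v$. Then $L_v$ is a sum of independent terms in $[0,16\beta]$. Its conditional mean is $d^+(v)/(kp_v)$ if $v\in S_t$, is $d^-(v)/(k\bar p_v)$ if $v\in B_t$, and is $0$ otherwise. This mean is at most $4$. So the conditional variance is at most $64\beta$, and the conditional fourth central moment is at most $3(64\beta)^2+(16\beta)^2\cdot64\beta$. If $\xi_v$ denotes the distance from $L_v$ to its conditional mean, it follows that
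\begin{equation}\label{eq:moments}
\E\xi_v\le C\sqrt\beta,\qquad\E\xi_v^4\le C\beta^2 .
\end{equation}

Let $D$ be the total weight of the arcs of $F$ that leave $T$ or are not clean. Given the data of its endpoints, an arc of positive weight fails to be clean with probability at most $s/K$. Since $|F|\le kn$,
\begin{equation}\label{eq:lost}
\E D\le k\alpha+ns/K .
\end{equation}

\noindent\textbf{Step 3: low items above the threshold.}
Let $Z$ be a $t$-optimal set containing all low items. Put $X=Z\cap T\cap S_t$ and $Y=Z\cap T\cap B_t$. No arc enters $T$ from outside, so $Z\setminus T$ is closed. Optimality of $Z$ gives
\[
|X|-|Y|=g_t(Z)-g_t(Z\setminus T)\ge0 .
\]
Consider an arc of positive weight that starts in $X$, is clean, and stays in $T$. It belongs to $H$, so it ends in $Y$ because $Z$ is closed. Hence
\[
\sum_{u\in X}L_u\le\sum_{v\in Y}L_v+D .
\]
By~\eqref{eq:bias}, for $u\in X$ and $v\in Y$,
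\[
L_u\ge\frac1{p_*}+2\gamma_u-\xi_u-\frac{4(k-d^+(u))}k,\qquad L_v\le\frac1{p_*}-2\gamma_v+\xi_v .
\]
Substituting these bounds and using $|X|\ge|Y|$ gives $\sum_{v\in X\cup Y}(2\gamma_v-\xi_v)\le D+4k\alpha$. Therefore
\begin{equation}\label{eq:key}
\sum_{v\in X\cup Y}\gamma_v\le\sum_{v\in T}(\xi_v-\gamma_v)_++D+4k\alpha .
\end{equation}

\noindent\textbf{Step 4: integration over thresholds.}
An item $v$ that is not a probe is active at every $t$, so it belongs to $X\cup Y$ whenever $\hR_v<t<R_v$. The integral over $t$ of the left side of~\eqref{eq:key} is thus at least
\[
\frac{c_0\eta}2\sum_{v\text{ not a probe}}(R_v-\hR_v)_+^2 .
\]
By~\eqref{eq:moments}, $\E(\xi_v-\gamma_v)_+\le C\min\{\sqrt\beta,\beta^2/\gamma_v^3\}$. The integral of this bound over $t<R_v$ is at most $C\beta/\eta$. With~\eqref{eq:lost} we obtain
\[
\E\sum_{v\text{ not a probe}}(R_v-\hR_v)_+^2\le C\Big(\frac{n\beta}{\eta^2}+\frac{ns}{K\eta}+\frac{k\alpha}\eta\Big)\le C\Big(n\eta+\frac{s\alpha}{\eta^6}\Big),
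\]
since $\beta\le\eta^3$, $K\ge s/\eta^2$ and $k\le4s/\eta^5$.

For overestimates, replace $R$ and $y$ by $1-R$ and $1-y$, reverse all rankings, and exchange sellers with buyers. This is another instance of the benchmark, with the same law of the coins and the same undirected graph $H$. Apart from finitely many $t$, an item is low at $1-t$ in the new instance exactly when it was not low at $t$. So $\hR$ becomes $1-\hR$, and the same bound holds for $(\hR_v-R_v)_+^2$.

The probes contribute at most $n\eta$ in expectation, which completes the bound. For the last assertion of the theorem, take $V=[n]$ and $\eta=\min\{1/2,(s\alpha/n)^{1/7}\}$, and note that $\Err\le1$ always holds. \qed

\section{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:impartial}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an owner $j$ and any reports of the others. Her report does not affect blocks that she does not lead. By Theorem~\ref{thm:match}, it does not affect her utility from $V$. By Theorem~\ref{thm:block}, a true ranking maximizes her expected utility from every block that she leads.

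In Step~3 her report matters only if she is chosen. If she ranks $u$ above $v$ in the chosen pair, both items receive a strictly increasing function of $R_u-R_v+(z_u-z_v)$. By exchangeability, $z_u-z_v$ and $z_v-z_u$ have the same law. So the true order of each pair is optimal, and strictly so if $R_u\ne R_v$ and $U^j$ is strictly increasing. An untrue ranking reverses some pair with $R_u\neq R_v$, and that pair is chosen with positive probability. This proves part~1.

The blocks contribute at most $Ch^{-1/3}\le C\eta$ to $\Err$. Every owner has fewer than $2h\le4\eta^{-3}$ items in $V$, so $V$ contributes at most $C(\eta+\alpha/(n\eta^9))$. Step~3 adds at most $\eta$. This proves part~2.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:impartial}]
Take $\eta$ as in Theorem~\ref{thm:main}, omit Step~3, and score each block of size $b=2h$ as follows.

For a probability measure $\mu$ on $[0,1]$, let $F_\mu$ be the distribution function of $\mu*\mathcal N(0,\sigma^2)$. For $q\in\cQ_b$, let $\mu_q$ be the empirical measure of its entries. Put $d(F,F')=\int|F-F'|\,d\Phi$, where $\Phi$ is the standard normal law. Let $\widehat F$ be the empirical distribution function of the block's review scores. Among the $q\in\cQ_b$ whose entries are multiples of $1/b$, choose the lexicographically first minimizer of $d(F_{\mu_q},\widehat F)$. Give $q_k$ to the item that the leader ranks $k$th. The list $q$ ignores the reports, so the whole mechanism is impartial.

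Let $r\in\cQ_b$ be the sorted true scores. At each point, $\widehat F$ has mean $F_{\mu_r}$ and variance at most $1/(4b)$. Rounding $r$ to the grid changes $F_{\mu_r}$ by at most $C/b$. Hence $\E\,d(F_{\mu_q},F_{\mu_r})\le C/\sqrt b$.

The probability measures on $[0,1]$ form a compact space under the Wasserstein distance $W_2$. The map $\mu\mapsto F_\mu$ is continuous, and it is injective because the Gaussian characteristic function has no zeros. Its inverse is therefore uniformly continuous. Since $\|q-r\|^2/b=W_2(\mu_q,\mu_r)^2\le1$, the block's mean squared error tends to zero as $b\to\infty$, uniformly in $r$. Finally, $b\to\infty$ as $\alpha/n\to0$, and $V$ contributes at most $C(\alpha/n)^{1/10}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\subsection{A Single Owner}

Divide the items into $M$ groups of size $b=M^4$, and let $g(i)$ be the group of item $i$. Put
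\[
\delta=\frac{\min\{\sigma,1/4\}}M,\qquad \mu_g=\frac{g-1/2}M,\qquad t_g=\mu_g-\frac\delta2 .
\]
Independently, each group is \emph{flat} or \emph{split} with equal probability. In a flat group $R_i=\mu_g$. In a split group $R_i=\mu_g\pm\delta$, with independent fair signs. The owner reports the true ranking with ties broken by index. Call $i$ \emph{misplaced at $g$} if exactly one of $R_i,\hR_i$ exceeds $t_g$, and let $W_g$ count such items.

\medskip\noindent\textbf{Many items are misplaced.}
Fix $g$ and condition on the true scores outside group $g$. Write $\E_0$ and $\E_1$ for expectations when this group is flat and split. Let $N=|\{i:\hR_i>t_g\}|$, which is the owner's utility for $U(x)=\mathbf 1\{x>t_g\}$. Let $N_0$ be the number of true scores above $t_g$ in the flat case. In the split case this number has mean $N_0-b/2$.

In the split case, the owner could report the ranking of the flat case. Averaged over the signs, the law of $y$ has a likelihood ratio $\Lambda$ with respect to the flat case, and
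\[
\E_0\Lambda^2=\cosh(\delta^2/\sigma^2)^b\le e^{b\delta^4/(2\sigma^4)}<2 .
\]
Truthfulness and the Cauchy--Schwarz inequality give
\[
N_0-\frac b2+\E_1W_g\ \ge\ \E_1N\ \ge\ \E_0[\Lambda N]\ \ge\ N_0-\sqrt{2\,\E_0W_g^2}.
\]
Thus $b/2\le\sqrt{3(\E_0W_g^2+\E_1W_g^2)}$. Removing the conditioning gives $\E W_g^2\ge b^2/24$.

\medskip\noindent\textbf{Misplaced items cause error.}
Let $d_{ig}=2|g-g(i)|+1$ and $x_i=2|\hR_i-R_i|/\delta$. Consecutive centers $\mu_g$ are at least $4\delta$ apart, so $|R_i-t_g|\ge\delta d_{ig}/2$. If $i$ is misplaced at $g$, then $d_{ig}\le x_i$. In particular, $i$ is misplaced at no more than $x_i$ values of $g$.

At most $b\,d_{ig}$ items $i'$ satisfy $d_{i'g}\le d_{ig}$. Charging each pair of misplaced items to the one with the larger value of $d$ gives $W_g^2\le2b\sum_{i\text{ misplaced at }g}x_i$. Therefore
\[
\frac{Mb^2}{24}\le\E\sum_gW_g^2\le2b\,\E\sum_ix_i^2\le\frac{8bn}{\delta^2}\Err .
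\]
Since $n=Mb$, we get $\Err\ge\delta^2/192=cn^{-2/5}$.

\subsection{A Bipartite Structure}

Let $\Psi$ be the distribution function of $\psi$. Given $R_i$, the fraction of items on the other side that rank below $i$ has mean $\Psi(R_i)$ and variance at most $3/(4n)$. Applying the uniformly continuous map $\Psi^{-1}$ to this fraction gives an estimator with vanishing error.

Now take a truthful mechanism as in the statement. We may assume that its Bayes risk is finite. Let $f_i(\pi,R)$ be the mean of $\hR_i$ under the report profile $\pi$ and true scores $R$. As a Gaussian convolution that is finite everywhere, it is smooth in $R$, and $\partial f_i/\partial R_i=\E[\hR_iz_i\mid\pi,R]/\sigma^2$.

Consider $R\in(0,1)^n$ whose only tie is $R_a=R_b$, with $a\in A$ and $b\in B$. Let $\pi^+$ and $\pi^-$ be the true profiles that put $a$ above and below $b$. They differ only in the report of the owner of $\{a,b\}$. Approaching the tie from both sides shows that she is indifferent between them, that is,
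\begin{equation}\label{eq:tie}
f_a(\pi^+,R)-f_a(\pi^-,R)=f_b(\pi^-,R)-f_b(\pi^+,R).
\end{equation}
Under true reports, the left side is the jump of $f_a$ as $R_a$ rises past $R_b$. The right side is the jump of $f_b$ as $R_b$ rises past $R_a$. Let $J_{\{a,b\}}$ be the integral of~\eqref{eq:tie} against $\prod_l\psi(R_l)$, taken over the common value $R_a=R_b$ and the other $n-2$ coordinates.

Put $\ell_i=z_i/\sigma^2+\psi'(R_i)/\psi(R_i)$. Then $\E\ell_i^2=\Gamma$ and $\E[R_i\ell_i]=-1$. Under true reports, $f_i\prod_l\psi(R_l)$ is piecewise smooth in $R_i$ and vanishes at $R_i=0$ and $R_i=1$. So the integral of its derivative and the sum of its jumps add up to zero. Integrating over the other coordinates gives
\[
\E[\hR_i\ell_i]=-\sum_{i'\text{ adjacent to }i}J_{\{i,i'\}} .
\]
Every edge has one end on each side, so $\sum_{a\in A}\E[\hR_a\ell_a]=\sum_{b\in B}\E[\hR_b\ell_b]$. Hence, by the Cauchy--Schwarz inequality,
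\[
\frac n3=|A|-|B|=\sum_{a\in A}\E[(\hR_a-R_a)\ell_a]-\sum_{b\in B}\E[(\hR_b-R_b)\ell_b]\le\sqrt{n\Gamma\;\E\|\hR-R\|^2}.
\]
Squaring gives the claim. \qed

\end{document}
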